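\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cov}{\operatorname{cov}}

\title{A Tight Composition Theorem for Smooth Mechanisms\\ with Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much efficiency smooth mechanisms can lose when they run simultaneously and players have monotone subadditive valuations across them. If each of $m$ mechanisms is $(\lambda,\mu)$-smooth and serves at most $k$ players at a time, then their composition is $(\lambda/(18+\ln k),\mu)$-smooth, for every $m$. If the deviations that certify smoothness do not depend on the other players' values, then the composition is $(\lambda/18,\mu)$-smooth, for every $m$ and $k$. The previous general guarantee, due to Syrgkanis and Tardos, loses a factor $\Theta(\log m)$. Our logarithmic term is unavoidable: for every $\lambda\le 1/4$, there are $(\lambda,1)$-smooth mechanisms whose composition has price of anarchy at least $(1-\lambda-o(1))(\ln k)/\lambda$. The upper bounds use the prior-free random score generator of Chawla and Dang to choose a surrogate value in each mechanism, together with a split of each valuation into an additive part and a sparse part.
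\end{abstract}

\section{Introduction}

In a simultaneous composition, $n$ players take part in $m$ mechanisms at once. Each mechanism sees only the actions submitted to it and chooses its own outcome and payments. A player's value, however, depends on her outcomes in all of the mechanisms. The \emph{price of anarchy} is the worst ratio between the optimal welfare and the expected welfare of an equilibrium.

One would like to analyze each mechanism alone and infer a guarantee for the whole market. The smoothness framework of Syrgkanis and Tardos~\cite{ST13} does this. A $(\lambda,\mu)$-smooth mechanism has price of anarchy at most $\max\{1,\mu\}/\lambda$. Their composition theorem says that the parameters $(\lambda,\mu)$ survive composition unchanged when valuations are XOS (fractionally subadditive) across mechanisms.

Our subject is the larger class of \emph{subadditive} valuations. Here the known composition theorem approximates each valuation by an XOS valuation, and so divides $\lambda$ by the harmonic number $H_m$~\cite{BR11,ST13}. Feldman, Fu, Gravin, and Lucier~\cite{FFGL13} showed that simultaneous first-price and second-price auctions avoid this loss, and later papers did the same for other formats. Those proofs use the rules of the particular auction. To our knowledge, it has been open whether smooth mechanisms in general compose with a constant loss and, if they do not, what governs the loss. {\bf We answer both questions.}

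\begin{inftheorem}
Compose any number of $(\lambda,\mu)$-smooth mechanisms, each serving at most $k$ players at a time. For monotone subadditive valuations, the price of anarchy is at most
\[
(18+\ln k)\cdot\frac{\max\{1,\mu\}}{\lambda}.
\]
The term $\ln k$ disappears if the mechanisms are smooth with private deviations. In general it cannot be removed, and its coefficient cannot be lowered.
\end{inftheorem}

A deviation is \emph{private} if it depends on the target outcome and the player's own value, but not on the values of others. Bidding half of one's value for one's share of the optimum is the standard example. Thus the usual smoothness proofs extend to subadditive valuations with a constant loss. So does any smoothness proof for a mechanism with a bounded number of winners. The mechanisms may be randomized, and they need not be monotone. The bounds apply to coarse correlated equilibria and to Bayes--Nash equilibria with independent valuations.

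Our lower bound has $k=m^{1+o(1)}$, so it also shows that the factor $H_m$ of~\cite{ST13} is needed when $k$ is large. The worst-case loss from composition is therefore $\Theta(1+\log\min\{m,k\})$. We have not optimized the constant $18$, and we make no claim that the deviations can be computed efficiently.

\subsection{Overview of the Approach}

The XOS composition theorem assigns each player an additive value in every mechanism, and has her deviate there as if that were her true value. A subadditive valuation may have no good additive lower bound. We replace the additive values by random ones, in two steps, and then show that nothing better is possible.

\paragraph{Scores as surrogate values.}
For their single-sample prophet inequality, Chawla and Dang~\cite{CD26} associate with a subadditive function $f$ and a set $X$ a random score vector $q$. Against every price vector $p$, the items with $q_j>p_j$ have expected value at least about $f(X)/2-p(X)$. The distribution of $q$ does not depend on $p$. This is the property that smoothness needs, because a deviation must be chosen without knowing the opponents' actions.

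A general mechanism has no prices, and outbidding the opponents may not be an option. We show that private deviations nevertheless define an implicit price $\tau_j$ for each player in mechanism $j$, and that the revenue covers these prices. The player deviates in mechanism $j$ as if her value were $q_j/2$. If $q_j$ is large compared with $\tau_j/\lambda$, she reaches her target there with probability $\Omega(\lambda)$, independently across mechanisms. She may also succeed, and pay, in mechanisms that are useless to her. A second property of the scores, that $q(S)$ is essentially at most $f(S)$ for all $S$, keeps these payments below half of her realized value.

\paragraph{Replacing privacy by sparsity.}
Any smooth mechanism has private deviations of a weak kind: each player can act as if she alone had a positive value. This charges the revenue once per player, and so up to $k$ times. The overcharge is harmless if each player enters each mechanism with probability only $1/k$.

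We show that every subadditive $f$ has an additive lower bound $c$ and a random set $D$ with marginals at most $1/k$ such that
\[
\E[f(D)]+c(X)\ln k\ge f(X).
\]
A player either uses $c$, as in the XOS theorem, or uses scores on $D$. A suitable mixture of the two deviations gives the factor $18+\ln k$.

\paragraph{From aggregate to individual guarantees.}
Smoothness without privacy promises only that the deviating players do well in total. It lets an opponent cheaply exclude a $1-\lambda$ fraction of them, of her own choosing. Our lower bound is a mechanism that sells this right of exclusion. In equilibrium the winner correlates her exclusions across mechanisms, so that each remaining player is left with a single set from a hard set-cover instance.

\subsection{Related Work}

\paragraph{Simultaneous auctions.}
Christodoulou, Kov\'acs, and Schapira~\cite{CKS08} began the study of the price of anarchy of item bidding. Logarithmic bounds for subadditive bidders were given by Bhawalkar and Roughgarden~\cite{BR11} and by Hassidim et al.~\cite{HKMN11}. Feldman et al.~\cite{FFGL13} improved them to $2$ for first-price auctions and $4$ for second-price auctions, by letting a player bid an independent copy of the prices she faces. The bound of $2$ is tight~\cite{CKST16}. Similar arguments handle multi-unit auctions~\cite{dKMST13} and all-pay auctions~\cite{CST15}. Smoothness is due to Roughgarden~\cite{Rou15}, and its form for mechanisms to Syrgkanis and Tardos~\cite{ST13}. Deviations that ignore the others' values appear in the semi-smoothness of Lucier and Paes Leme~\cite{LPL11}; see the survey~\cite{RST17}. Our implicit prices are in the spirit of the revenue covering of Hartline, Hoy, and Taggart~\cite{HHT14}.

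\paragraph{Scores and sparse sets.}
Random scores entered prophet inequalities through the work of Correa and Cristi~\cite{CC23}. Neogi, Pashkovich, and Swamy~\cite{NPS24} applied the minimax theorem to a two-player bidding game in their study of budget-feasible mechanisms. We use the score generator in the form proved by Chawla and Dang~\cite{CD26}. The principle that a subadditive function is either close to additive or valuable on sparse sets is also not new. Versions of it drive the prophet inequality of D\"utting, Kesselheim, and Lucier~\cite{DKL20} and the recent constant-factor maximin share guarantees~\cite{NPS26,FF26}. Our version stops the usual randomized rounding for set cover early. Set-cover valuations are the standard examples that separate subadditive from XOS valuations~\cite{Fei09,BR11}.

\subsection*{AI Disclosure}
The results and text of this paper were produced by an AI system (Claude). The proofs have not been independently reviewed.

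\section{Preliminaries}

\paragraph{Mechanisms.}
A mechanism gives each player $i\in[n]$ a set of actions and a partially ordered set of personal outcomes with a least element $\bot$. It also specifies which outcome profiles $x=(x_1,\dots,x_n)$ are feasible. On an action profile $a$, it returns a feasible outcome $Y(a)$ and payments $P_i(a)\ge0$, all of which may be random. Its expected revenue $R(a)=\sum_i\E[P_i(a)]$ is finite. Every player has a \emph{withdrawal} action under which she pays nothing. An outcome $x$ \emph{serves} the players in $N(x)=\{i:x_i\ne\bot\}$. The \emph{width} of the mechanism is the largest value of $|N(x)|$ over feasible $x$.

\paragraph{Smoothness.}
Fix a feasible outcome $x$ and a player $i\in N(x)$. Suppose that she has value $w$ for receiving an outcome that is at least $x_i$, and value $0$ otherwise. Her utility from a random action $\sigma$ against $a_{-i}$ is then
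\[
u_i^{x,w}(\sigma,a)=w\Pr[Y_i(\sigma,a_{-i})\succeq x_i]-\E[P_i(\sigma,a_{-i})].
\]

\begin{definition}\label{def:smooth}
Let $\lambda\in(0,1]$ and $\mu\ge0$. A mechanism is \emph{$(\lambda,\mu)$-smooth} if, for every feasible $x$ and every $w\in\R_{\ge0}^{N(x)}$, there are random actions $\sigma_i(x,w)$ such that, for every action profile $a$,
\begin{equation}\label{eq:smooth}
\sum_{i\in N(x)}u_i^{x,w_i}\bigl(\sigma_i(x,w),a\bigr)\ge\lambda\sum_{i\in N(x)}w_i-\mu R(a).
\end{equation}
It is \emph{privately} $(\lambda,\mu)$-smooth if the actions can be chosen so that $\sigma_i(x,w)$ depends only on $x$ and $w_i$.
\end{definition}

This is smoothness for step valuations. It is implied by smoothness for any class of valuations that contains them. When each player is either served or not, it is smoothness for ordinary single-parameter values.\footnote{Syrgkanis and Tardos also allow $\sigma_i$ to depend on $a_i$. Our upper bounds hold for that variant with the same proofs, since the proofs treat one profile $a$ at a time. The composed deviation then depends on $a_i$ too, and coarse correlated equilibria must be replaced by correlated equilibria.}

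\paragraph{Composition and valuations.}
In the composition of $M_1,\dots,M_m$, each player submits an action to every mechanism, and the mechanisms use independent randomness. We write $R_j$ for the revenue of $M_j$ and $R=\sum_jR_j$. Player $i$ has a valuation $v_i$ over vectors $y=(y_1,\dots,y_m)$ of personal outcomes. Her utility $U_i$ is her expected value minus her expected total payment.

Let $y_S$ agree with $y$ on $S\subseteq[m]$ and equal $\bot$ elsewhere. We assume throughout that $v_i$ is monotone, that $v_i(y_\varnothing)=0$, and that $v_i$ is \emph{subadditive}: $v_i(y_{S\cup T})\le v_i(y_S)+v_i(y_T)$ for all $y$, $S$, and $T$. We also assume that a welfare-maximizing outcome exists.

The composition is \emph{$(\lambda,\mu)$-smooth for subadditive valuations} if, for all such valuations and all feasible outcomes $x^1,\dots,x^m$ of the $m$ mechanisms, there are random actions $\sigma_i$ with
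\[
\sum_iU_i(\sigma_i,a_{-i})\ge\lambda\sum_iv_i(x_i^1,\dots,x_i^m)-\mu R(a)\qquad\text{for every }a.
\]
By the extension theorems of~\cite{ST13} (see also~\cite{RST17}), this bounds the price of anarchy by $\max\{1,\mu\}/\lambda$. The bound holds for coarse correlated equilibria, and for Bayes--Nash equilibria with independent valuations.

\paragraph{Notation.}
For a vector $q$ and a set $S$ of coordinates, $q(S)=\sum_{j\in S}q_j$. A \emph{subadditive set function} is always monotone and zero on the empty set.

\section{From Scores to Deviations}

We use the following lemma as a black box. It comes from applying the minimax theorem to a symmetric bidding game.

\begin{lemma}[Chawla and Dang {\cite[Lemma 3.1]{CD26}}]\label{lem:scores}
Let $f$ be a subadditive set function on a finite set $X$, and let $\eps\in(0,1/2)$. There is a random vector $q\in\R_{\ge0}^X$ with the following properties.
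\begin{enumerate}
\item For every $p\in\R_{\ge0}^X$, $\;\E[f(\{j:q_j>p_j\})]\ge(\frac12-\eps)f(X)+\E[q(X)]-p(X)$.
\item With probability one, $q(S)\le f(S)+\eps f(X)$ for all $S\subseteq X$.
\end{enumerate}
\end{lemma}

We also need a standard sampling fact~\cite{Fei09}.

\begin{lemma}\label{lem:thin}
Let $f$ be a subadditive set function and $\ell$ a positive integer. If a random set $S$ contains each element of $W$ independently with probability at least $1/\ell$, then $\E[f(S)]\ge f(W)/\ell$.
\end{lemma}

\begin{proof}
Place each element of $W$ in one of $\ell$ classes, uniformly and independently. The values of the classes sum to at least $f(W)$, so the first class has expected value at least $f(W)/\ell$. We can couple $S$ so that it contains the first class.
\end{proof}

The next lemma concerns a single player. It turns a linear guarantee in each mechanism into a guarantee for her subadditive valuation.

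\begin{lemma}\label{lem:single}
Fix a player $i$, feasible outcomes $x^1,\dots,x^m$, and a set $X\subseteq\{j:i\in N(x^j)\}$. Let $f(S)=v_i((x_i^1,\dots,x_i^m)_S)$. Suppose that for each $j\in X$ there are random actions $\sigma_j(w)$ in $M_j$, for $w\ge0$, and a function $\tau_j\ge0$ of the action profile, such that
\begin{equation}\label{eq:local}
u_i^{x^j,w}(\sigma_j(w),a)\ge\lambda w-\tau_j(a)\qquad\text{for all }w\ge0\text{ and all }a.
\end{equation}
Then player $i$ has a random action $\sigma$ in the composition such that, for every $a$,
\[
U_i(\sigma,a_{-i})\ge\frac{\lambda}{18}f(X)-\sum_{j\in X}\tau_j(a).
\]
\end{lemma}

\begin{proof}
Let $V=f(X)$, $\ell=\lceil2/\lambda\rceil$, and $s=\ell\lambda$, so that $2\le s<3$. The function $(s-1)/s^2$ is decreasing on $[2,3]$, from $1/4$ to $2/9$. Hence
\[
\eps=\lambda\left(\frac{s-1}{4s^2}-\frac1{18}\right)
\]
lies in $(0,1/2)$. Define an action $\sigma'$ as follows. Draw $q$ from Lemma~\ref{lem:scores}. Given $q$, play $\sigma_j(q_j/2)$ in each mechanism $j\in X$, independently across $j$. Withdraw from all other mechanisms.

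Fix $a$ and write $\tau_j=\tau_j(a)$. Let $S$ be the set of $j\in X$ in which the player receives an outcome at least $x_i^j$. By monotonicity, her value is at least $f(S)$. Conditional on $q$, the events $j\in S$ are independent. Let $\pi_j$ be their conditional probabilities, and let $e_j\ge0$ be her conditional expected payment in $M_j$. Then \eqref{eq:local} reads
\begin{equation}\label{eq:local2}
\frac{q_j}{2}\,\pi_j-e_j\ge\lambda\,\frac{q_j}{2}-\tau_j.
\end{equation}

We first bound the payments. By \eqref{eq:local2}, $e_j\le q_j\pi_j/2+\tau_j$. Summing over $j$ and using the second property of the scores, her expected total payment is at most
\[
\tfrac12\E[q(S)]+\tau(X)\le\tfrac12\E[f(S)]+\tfrac{\eps}{2}V+\tau(X).
\]
Therefore
\begin{equation}\label{eq:util}
U_i(\sigma',a_{-i})\ge\tfrac12\E[f(S)]-\tfrac\eps2V-\tau(X).
\end{equation}

We next bound the value. Set $p_j=2\ell\tau_j/(s-1)$ and $W=\{j\in X:q_j>p_j\}$. For $j\in W$ we have $q_j>0$, and \eqref{eq:local2} gives
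\[
\pi_j\ge\lambda-\frac{2\tau_j}{q_j}\ge\lambda-\frac{s-1}{\ell}=\frac1\ell.
\]
The vector $p$ does not depend on $q$. Lemma~\ref{lem:thin}, applied conditional on $q$, and the first property of the scores now give
\[
\E[f(S)]\ge\frac1\ell\,\E[f(W)]\ge\frac{1/2-\eps}{\ell}\,V-\frac{2}{s-1}\,\tau(X).
\]
Substituting into \eqref{eq:util} and using $1/\ell=\lambda/s\le1$, we obtain
\[
U_i(\sigma',a_{-i})\ge\left(\frac{\lambda}{4s}-\eps\right)V-\frac{s}{s-1}\,\tau(X).
\]

Finally, let $\sigma$ play $\sigma'$ with probability $(s-1)/s$, and withdraw everywhere otherwise. Withdrawal has nonnegative utility, so
\[
U_i(\sigma,a_{-i})\ge\left(\frac{\lambda(s-1)}{4s^2}-\eps\right)V-\tau(X)=\frac\lambda{18}V-\tau(X).\qedhere
\]
\end{proof}

\section{A Composition Theorem for Subadditive Valuations}

Both of our upper bounds follow from one theorem. Its parameter $\kappa$ measures how much more revenue must be charged when the deviations are required to be private.

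\begin{theorem}\label{thm:main}
Let $\kappa\ge1$. Suppose that each of $M_1,\dots,M_m$ is $(\lambda,\mu)$-smooth and privately $(\lambda,\kappa\mu)$-smooth. Then their composition is
\[
\left(\frac{\lambda}{18+\ln\kappa},\;\mu\right)\text{-smooth for subadditive valuations.}
\]
\end{theorem}

\begin{corollary}[Upper bounds of Informal Theorem 1]\label{cor:main}
Let $M_1,\dots,M_m$ be $(\lambda,\mu)$-smooth.
\begin{enumerate}
\item If each is privately $(\lambda,\mu)$-smooth, the composition is $(\lambda/18,\mu)$-smooth for subadditive valuations.
\item If each has width at most $k$, the composition is $(\lambda/(18+\ln k),\mu)$-smooth for subadditive valuations.
\end{enumerate}
\end{corollary}

For the rest of the proof, fix valuations and feasible outcomes $x^1,\dots,x^m$. Let $X_i=\{j:i\in N(x^j)\}$ and $f_i(S)=v_i((x_i^1,\dots,x_i^m)_S)$. Note that $f_i(X_i)=v_i(x_i^1,\dots,x_i^m)$. Algorithm~\ref{alg:dev} describes the deviation of player $i$. The next two subsections supply its ingredients.

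\begin{algorithm}[hbt]
\caption{The Deviation of Player $i$}\label{alg:dev}
\begin{algorithmic}[1]
\State For every player $h$, let $c_h$ and $D_h$ be given by Lemma~\ref{lem:split} for $f_h$ on $X_h$.
\State Toss a coin that lands heads with probability $\theta=\ln\kappa/(18+\ln\kappa)$.
\If{heads} \Comment{additive deviation}
\State In each $M_j$ with $j\in X_i$, play the deviation in \eqref{eq:smooth} for $x^j$ and the values $(c_{h,j})_{h\in N(x^j)}$.
\State Withdraw from the other mechanisms.
\Else \Comment{sparse deviation}
\State Draw $D_i$. Play the action of Lemma~\ref{lem:single} for the set $D_i$, using the private deviations.
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{Implicit Prices of Private Deviations}

\begin{lemma}\label{lem:prices}
Suppose that a mechanism is privately $(\lambda,\nu)$-smooth, with deviations $\sigma_i(x,w_i)$. For every feasible $x$ there are functions $\tau_i\ge0$, for $i\in N(x)$, such that for all $a$ and all $w\ge0$,
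\[
u_i^{x,w}(\sigma_i(x,w),a)\ge\lambda w-\tau_i(a)\qquad\text{and}\qquad\sum_{i\in N(x)}\tau_i(a)\le\nu R(a).
\]
\end{lemma}

\begin{proof}
Define $\tau_i(a)=\sup_{w\ge0}\{\lambda w-u_i^{x,w}(\sigma_i(x,w),a)\}$. At $w=0$ the expression in braces is an expected payment, so $\tau_i(a)\ge0$. By privacy, the $i$th term of
\[
\sum_{i\in N(x)}\Bigl(\lambda w_i-u_i^{x,w_i}(\sigma_i(x,w_i),a)\Bigr)\le\nu R(a)
\]
depends on $w_i$ alone. We may therefore take the supremum of each term separately. This proves the bound on the sum, and in particular shows that each $\tau_i(a)$ is finite.
\end{proof}

\subsection{The Additive Part and the Sparse Part}

\begin{lemma}\label{lem:split}
Let $f$ be a subadditive set function on a finite set $X$, and let $\kappa\ge1$. There are a vector $c\in\R_{\ge0}^X$ and a random set $D\subseteq X$ such that $c(S)\le f(S)$ for all $S\subseteq X$, $\Pr[j\in D]\le1/\kappa$ for all $j\in X$, and
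\[
\E[f(D)]\ge f(X)-c(X)\ln\kappa.
\]
\end{lemma}

\begin{proof}
Let $c$ maximize $c(X)$ subject to $c\ge0$ and $c(S)\le f(S)$ for all $S$. By linear programming duality, there are weights $y_S\ge0$ with $\sum_{S\ni j}y_S\ge1$ for every $j$ and $\sum_Sy_Sf(S)=c(X)$.

Select each set $S$ independently with probability $1-\kappa^{-y_S}$, which is at most $y_S\ln\kappa$. Let $D$ consist of the elements that lie in no selected set. Then $\Pr[j\in D]=\prod_{S\ni j}\kappa^{-y_S}\le1/\kappa$. By subadditivity, $f(X)$ is at most $f(D)$ plus the sum of the values of the selected sets. That sum has expectation at most $c(X)\ln\kappa$.
\end{proof}

\subsection{Utility of the Deviations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=\sum_if_i(X_i)$ and $C=\sum_ic_i(X_i)$. Fix an action profile $a$. Algorithm~\ref{alg:dev} does not depend on $a$.

Consider first the additive deviation $\sigma_i^{\rm add}$. If player $i$ reaches her target in the mechanisms of a set $S\subseteq X_i$, her value is at least $f_i(S)\ge c_i(S)$. Her utility is thus at least the sum over $j\in X_i$ of her utilities in $M_j$ with value $c_{i,j}$. Summing over the players and applying \eqref{eq:smooth} in each mechanism gives
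\begin{equation}\label{eq:add}
\sum_iU_i(\sigma_i^{\rm add},a_{-i})\ge\lambda C-\mu R(a).
\end{equation}

Consider next the sparse deviation $\sigma_i^{\rm sp}$. Let $\tau_{i,j}$ be the prices of Lemma~\ref{lem:prices} for $M_j$ and $x^j$, with $\nu=\kappa\mu$. Apply Lemma~\ref{lem:single} to each realization of $D_i$, and then average using Lemma~\ref{lem:split}:
\[
U_i(\sigma_i^{\rm sp},a_{-i})\ge\frac\lambda{18}\bigl(f_i(X_i)-c_i(X_i)\ln\kappa\bigr)-\frac1\kappa\sum_{j\in X_i}\tau_{i,j}(a).
\]
The prices in $M_j$ sum to at most $\kappa\mu R_j(a)$, so
\begin{equation}\label{eq:sparse}
\sum_iU_i(\sigma_i^{\rm sp},a_{-i})\ge\frac\lambda{18}(V-C\ln\kappa)-\mu R(a).
\end{equation}

Add \eqref{eq:add} and \eqref{eq:sparse} with weights $\theta$ and $1-\theta$. Since $(1-\theta)(\ln\kappa)/18=\theta$, the terms containing $C$ cancel. What remains is $\lambda V/(18+\ln\kappa)-\mu R(a)$.
\end{proof}

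\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first part is the case $\kappa=1$. For the second, it suffices to show that a $(\lambda,\mu)$-smooth mechanism of width at most $k$ is privately $(\lambda,k\mu)$-smooth. Given $x$ and $w_i$, let player $i$ use her deviation for the value profile that equals $w_i$ at $i$ and $0$ elsewhere. For this profile, every other term on the left of \eqref{eq:smooth} is nonpositive. Her utility is therefore at least $\lambda w_i-\mu R(a)$. Now sum over the at most $k$ players in $N(x)$.
\end{proof}

For an example with no winning thresholds, consider a lottery contest. Every player pays her bid and wins a single prize with probability proportional to it. With value $w>0$, a bid of $w/4$ against a total opposing bid of $B$ has utility
\[
\frac{w^2/4}{w/4+B}-\frac w4\ge\frac w2-B,
\]
by the AM--GM inequality. The contest is thus $(1/2,1)$-smooth and has width one. Any number of simultaneous lottery contests has price of anarchy at most $36$ for subadditive players.

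\subsection{Pay-Your-Bid Auctions}

For one common format the loss is at most $2$, whatever the width and however smoothness was proved. A \emph{pay-your-bid auction} is a deterministic mechanism in which each player is either served or not, actions are nonnegative bids, served players pay their bids, and the others pay nothing. We require a threshold $t_i(a_{-i})\in[0,\infty]$ such that player $i$ is served when she bids above it and is not served when she bids below it. The following is the argument of~\cite{FFGL13}, written with prior-free scores.

\begin{proposition}
For every $\eps\in(0,1/2)$, a composition of $(\lambda,\mu)$-smooth pay-your-bid auctions is $(\frac12-\eps,\mu/\lambda)$-smooth for subadditive valuations. Its price of anarchy is at most $2\max\{1,\mu/\lambda\}$.
\end{proposition}

\begin{proof}
Fix one auction, a feasible outcome $x$, and bids $a$. If $w_i\le t_i(a_{-i})$, no bid gives player $i$ positive utility. So \eqref{eq:smooth} implies $\lambda\sum_iw_i\le\mu R(a)$ for all such finite $w$. Hence the thresholds of the players in $N(x)$ sum to at most $(\mu/\lambda)R(a)$.

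In the composition, let player $i$ draw scores $q$ for $f_i$ on $X_i$ and bid $q_j$ in each auction $j\in X_i$, withdrawing from the others. She pays at most $q(X_i)$ and is served wherever $q_j$ exceeds her threshold. By Lemma~\ref{lem:scores}, her utility is at least $(\frac12-\eps)f_i(X_i)$ minus the sum of her thresholds over $X_i$. Summing over the players proves smoothness. The price of anarchy bound follows as $\eps\to0$.
\end{proof}

\section{The Logarithmic Loss Is Necessary}

We now show that Corollary~\ref{cor:main} is tight. The lower bound concerns the price of anarchy itself, so it applies to every method of analysis.

\begin{theorem}\label{thm:lower}
Fix $\lambda\in(0,1/4]$ and $\gamma>0$. For all sufficiently large $m$, there is a deterministic $(\lambda,1)$-smooth mechanism of width $k$, with $m\le k\le m^{1+o(1)}$, in which each player is either served or not, with the following property. For some subadditive valuations, the composition of $m$ copies has a mixed Nash equilibrium whose welfare is smaller than the optimum by a factor of at least
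\[
(1-\lambda-\gamma)\,\frac{\ln k}{\lambda}.
\]
\end{theorem}

Corollary~\ref{cor:main} bounds this factor by $(18+\ln k)/\lambda$. The two bounds agree up to a factor that tends to $1-\lambda$. Taking $\lambda$ small shows that the coefficient of $\ln k$ in the corollary cannot be lowered. Adding trivial mechanisms increases $m$ without changing the ratio, so the worst-case loss is $\Omega(\log\min\{m,k\})$ for all $m$ and $k$.

\subsection{An Auction for the Right to Veto}

The mechanism has parameters $N$ and $K$. Its players are two \emph{hosts} and $N$ \emph{guests}. An outcome is feasible if it serves at most one host, so the width is $k=N+1$.

Each host submits a nonnegative bid and a set of guests. The higher bidder is served and pays her bid, with ties going to the first host. Let $b$ be the winning bid and $B$ the winner's set. We say that the guests in $B$ are \emph{vetoed}.

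Each guest $i$ submits a vector $z\in\R_{\ge0}^N$, which we read as a report of all the guests' values. Let $L=\{h\in[N]:z_h\le2b/K\}$. Her outcome is determined by the first rule that applies.
\begin{enumerate}
\item If $i\notin B$, she is served for free.
\item If $i\notin L$, she is served and pays $b/K$.
\item If $z(L)\ge2b$ and $z(L\setminus B)\le\lambda z(L)$, she is served for free. We call this a \emph{successful appeal}.
\item Otherwise she is not served and pays nothing.
\end{enumerate}
A host withdraws by bidding $0$, and a guest withdraws by reporting $z=0$.

\begin{lemma}\label{lem:veto}
For $\lambda\le1/4$ and all $N,K\ge1$, this mechanism is $(\lambda,1)$-smooth.
\end{lemma}

\begin{proof}
Fix a feasible $x$ and values $w$, extended by zero outside $N(x)$. Fix an action profile with winning bid $b$ and vetoed set $B$. Its revenue is at least $b$.

Let each guest deviate by reporting the guests' true values. All of these deviations face the same $b$ and $B$, and they determine the same $L$. A guest outside $L$ is served and pays at most $b/K<w_i/2$, so her utility is at least $\lambda w_i$. The guests in $L$ pay nothing, and there are three cases for them.
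\begin{itemize}
\item If $w(L)<2b$, their total utility is at least $0\ge\lambda w(L)-b/2$.
\item If $w(L)\ge2b$ and $w(L\setminus B)\le\lambda w(L)$, each of them is served.
\item If $w(L\setminus B)>\lambda w(L)$, those who are not vetoed already obtain more than $\lambda w(L)$.
\end{itemize}
In every case, the guests obtain at least $\lambda w([N])-b/2$ in total.

At most one host lies in $N(x)$. If there is one, with value $w_0$, she bids $w_0/2$ or $0$ with equal probability. Both bids have nonnegative utility, and the first has utility $w_0/2$ when $w_0/2>b$. Her expected utility is therefore at least $w_0/4-b/2\ge\lambda w_0-b/2$. Adding the two bounds gives \eqref{eq:smooth} with $\mu=1$.
\end{proof}

\subsection{An Inefficient Equilibrium}

Fix $\delta\in(0,1/2)$ and let $\rho=(1+\delta)\lambda\le3/8$. All asymptotics are for $m\to\infty$ with $\lambda$ and $\delta$ fixed. Set
\[
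t=\lceil\ln^2m\rceil,\qquad r=\lceil\rho t\rceil,\qquad d=\left\lfloor\frac{(1-\delta)\ln m}{\ln(1/(1-\rho))}\right\rfloor.
\]

\begin{lemma}\label{lem:sets}
For all sufficiently large $m$, there are sets $T_1,\dots,T_t\subseteq[m]$ such that every element lies in exactly $r$ of them and no $d$ of them cover $[m]$.
\end{lemma}

\begin{proof}
Let each element independently join a uniformly random collection of $r$ sets. Fix $d$ of the sets. Since $d=o(t)$, we have $r/(t-d)\to\rho$, and a given element avoids all $d$ sets with probability
\[
\prod_{h=0}^{d-1}\left(1-\frac r{t-h}\right)\ge\left(1-\frac r{t-d}\right)^d\ge m^{-1+\delta/2}.
\]
These sets therefore cover $[m]$ with probability at most $\exp(-m^{\delta/2})$. There are at most $t^d=\exp(O(\ln m\ln\ln m))$ ways to choose them, so a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cov(S)$ be the smallest number of sets from Lemma~\ref{lem:sets} that cover $S$. This is a subadditive set function. It equals $1$ on singletons and satisfies $d<\cov([m])\le t$. Use $m$ copies of the veto mechanism with
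\[
K=\left\lceil\frac{\ln m}{(\delta\lambda)^2}\right\rceil,\qquad N=4Ktm\lceil\ln m\rceil,
\]
and let $\eta=1/(4Kt)$. Then $k=N+1=m^{1+o(1)}$ and $N\eta=m\lceil\ln m\rceil$. Each host has an additive valuation with value $1$ per copy. A guest who is served in the copies of $S$ has value $\eta\cov(S)$. Serving every guest in every copy gives welfare at least $N\eta d$.

\smallskip\noindent\emph{The equilibrium.}
Both hosts bid $1$ in every copy, so the first host always wins. She draws an index $g_i\in[t]$ uniformly and independently for each guest $i$. In copy $j$ she vetoes $B_j=\{i:j\notin T_{g_i}\}$. The second host names the empty set. Neither host can win a copy for less than $1$, and their utilities depend on neither the vetoes nor the guests. Both hosts are therefore best responding.

A guest's outcome does not depend on the other guests' actions. Her report in copy $j$ matters only through the map it induces from $B_j$ to her outcome and payment, and there are finitely many such maps. So she has a pure best response to the hosts. Let every guest play one. The result is a mixed Nash equilibrium.

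\smallskip\noindent\emph{The value of a guest.}
Fix a guest $i$. In each copy $j$, the events $h\notin B_j$ are independent across guests $h$. Each has probability $r/t$, which lies in $[\rho,1/2]$ for large $m$.

Her best response never reports $z_i>2/K$ in any copy. Such a report would cost her $1/K$ with probability at least $1/2$. Her value never exceeds $\eta t=1/(4K)$, so her utility would be negative. Hence rule 2 never applies to her.

Now consider her report $z$ in copy $j$. Both $z$ and $L$ are deterministic, since $b=1$. An appeal can succeed only if $z(L)\ge2$. In that case $z(L\setminus B_j)$ is a sum of independent variables with mean at least $(1+\delta)\lambda z(L)$, and $\sum_{h\in L}z_h^2\le2z(L)/K$. Hoeffding's inequality gives
\[
\Pr[z(L\setminus B_j)\le\lambda z(L)]\le\exp\left(-\frac{2(\delta\lambda z(L))^2}{2z(L)/K}\right)\le\exp\bigl(-2(\delta\lambda)^2K\bigr)\le\frac1{m^2}.
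\]
Her expected number of successful appeals is thus at most $1/m$. She is served only in the copies of $T_{g_i}$ and in those where an appeal succeeds. By subadditivity, her expected value is at most $\eta(1+1/m)$.

\smallskip\noindent\emph{The ratio.}
The expected equilibrium welfare is at most $m+N\eta(1+1/m)=(1+o(1))N\eta$. The ratio to the optimum is therefore at least $(1-o(1))d$. Using $\ln(1/(1-\rho))\le\rho/(1-\rho)$ and $\ln k=(1+o(1))\ln m$, this is at least
\[
(1-o(1))\,\frac{(1-\delta)(1-\rho)}{1+\delta}\cdot\frac{\ln k}{\lambda}.
\]
The middle factor tends to $1-\lambda$ as $\delta\to0$. Choosing $\delta$ small in terms of $\gamma$, and then $m$ large, proves the theorem.
\end{proof}

\end{document}
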